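\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Invasion implies substitution]{Competition between perturbed structured populations -- invasion implies substitution for measure solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

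\begin{abstract}
We study measure solutions to nonlinear structured population models in which several types with slightly different vital rates share one environment. We prove that invasion implies substitution: if a perturbation is favourable to first order for every invariant measure on the attractor of the resident type, then the perturbed type drives the resident extinct, from any initial frequency. The attractor may be an equilibrium, a cycle or a chaotic set. Individual growth may depend on the environment, so the semiflow need not be differentiable. Near stable equilibria and cycles we go one order further. For any number of types whose traits differ by at most $h$, the relative growth rates are given, up to $O(h^3)$, by the invasion fitness in a one-type population carrying the mean trait. This yields Lotka--Volterra dynamics near singular traits and decides between substitution, coexistence and bistability. We assume that all individuals eventually reproduce and that survival decays faster than growth trajectories diverge. The proofs rest on estimates for the derivative with respect to the perturbation parameter which are uniform in time.
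\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Physiologically structured population models follow the distribution of individuals over a state such as age or size. The rates of growth, death and reproduction depend on an environment which the population itself modifies \cite{DGMNR}. These models are well posed in the cone of nonnegative measures with the flat metric \cite{GLM,DGMS}. Skrzeczkowski \cite{S} perturbed the rates by a parameter and proved that, on bounded time intervals, the solution is differentiable with respect to it. This fails in the flat metric but holds in the dual of $C^{1+\alpha}$ for $\alpha>\frac12$; see \cite{GHLS,GHL} for transport equations. The purpose was to make gradient methods of optimization available, and systems of equations were named as a further direction.

In nature the optimization is done by selection. The perturbed rates belong to a mutant, which competes with the unperturbed resident. We therefore consider $n$ types with traits $z_1,\dots,z_n\in\R^q$ and distributions $\mu^1_t,\dots,\mu^n_t$ on a state space $\Omega\subset\R^d$:
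\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t\mu^i+\operatorname{div}\big(b(x,z_i,E)\mu^i\big)=c(x,z_i,E)\mu^i+\Big(\int_\Omega a(x',x,z_i,E)\,d\mu^i(x')\Big)\beta,\\
&v'=f(E),\qquad E=\Pi v+\sum_{i=1}^n\int_\Omega K(x,z_i)\,d\mu^i(x).
\end{aligned}\right.
\end{equation}
Here $b$, $-c$ and $a$ are the growth, death and birth rates, and the probability measure $\beta$ carries the states at birth. The vector $v$ collects unstructured resources or predators, and $E$ is the environment. The case $n=1$, $\Omega=\R^+$, $\beta=\delta_0$ is the equation of \cite{S}, with the trait as perturbation parameter.

Does the derivative with respect to the trait tell us which type wins? If the traits differ by $h$, the contest takes a time of order $h^{-1}$, or $h^{-2}$ where the derivative vanishes. Differentiability on bounded intervals says nothing about such times.

The expected answer is the principle that \emph{invasion implies substitution}: a similar mutant which can grow when rare replaces the resident, except near singular traits, where the two may coexist. Adaptive dynamics is built on this principle \cite{GKMM}. Derivations of trait substitution sequences from individual-based models take it as a hypothesis \cite{Ch,MT}. It also underlies the theory of Durinx, Metz and Mesz\'ena \cite{DMM}, who computed the canonical equation and a Lotka--Volterra normal form of the invasion fitness for physiologically structured populations at equilibrium.

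Geritz, Gyllenberg, Jacobs and Parvinen \cite{GGJP} showed in finite dimension that the total population stays near the resident attractor. Mesz\'ena, Gyllenberg, Jacobs and Metz \cite{MGJM} described the slow dynamics of frequencies by a formal expansion. The principle was proved for ordinary differential equations near an equilibrium in \cite{Ge,DR}, and for finitely many classes in \cite{PL}. Cai and Geritz \cite{CG} treated finite-dimensional models in fluctuating environments by expansion and averaging; see \cite{BMST} for stochastic invasion of a cycling resident. In infinite dimension the closest result is that of Cantrell, Cosner and Lam \cite{CCL}, for analytic semiflows near an equilibrium. These arguments use a smooth dynamical system. When growth depends on the environment, the semiflow of \eqref{model} is in general not differentiable, either in the flat metric \cite{S} or in $L^1$ \cite{BCDF}. We know of no proof of the principle for this class, even at an equilibrium.

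We prove two results. The first (Theorem \ref{first} and Corollary \ref{iis}) establishes the principle near an arbitrary compact attractor. The second (Theorem \ref{second}) concerns stable equilibria and cycles. Let $N_i$ be the size of type $i$, $\bar z$ the mean trait, and $\lambda(z',z)$ the invasion fitness of $z'$ in a population of the single type $z$. We show that, in an integrated sense,
\[
\frac{d}{dt}\log\frac{N_i}{N_j}=\lambda(z_i,\bar z)-\lambda(z_j,\bar z)+O(h^3),
\]
uniformly in time, in the frequencies and in the number of types. The Lotka--Volterra description and the classification of outcomes near singular traits follow (Corollary \ref{class}).

The paper is organized as follows. Section \ref{review} recalls measure solutions and states the hypotheses on the resident. Section \ref{linear} treats the linear equation in a prescribed environment. Section \ref{nonlinear} contains the main theorems and their proofs, and Section \ref{discussion} discusses their scope. One technical computation is left to the Appendix.

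\section{Review of useful results}\label{review}

\subsection{Measure solutions and the dual equation}
The set $\Omega$ is closed and convex with nonempty interior. Traits lie in a closed ball $\mathcal Z$ centred at $z_0$. The vector $v$ is finite-dimensional, $E$ belongs to a Banach space $\mathfrak E$, and $\Pi$ is linear. We write $u=(z,E)$ and $|u|=|z|+\|E\|$, and assume:
\begin{description}
\item[(A1)] The functions $b$, $c$, $a(\cdot,y,\cdot,\cdot)$ and their first derivatives in $(x,z)$ are bounded and Lipschitz on $\Omega\times\mathcal Z\times\mathfrak E$, uniformly in $y$. The function $a$ is Borel and nonnegative. The map $K$ and its first derivatives are bounded and Lipschitz, and $f$ is Lipschitz. At $\partial\Omega$ the field $b$ lies in the tangent cone of $\Omega$.
\end{description}
Only bounded sets of environments will matter, so global bounds can be arranged by truncation. No differentiability in $E$ is required. Rates of the form $F(x,\int K_F(x,y)\,d\mu(y))$ with smooth $F$ and $K_F$, as in \cite{S}, are included by taking for $\mathfrak E$ a space of functions of $x$.

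For functions on $\Omega$ we use the norms
\[
\|\psi\|_0=\sup|\psi|,\qquad \|\psi\|_1=\|\psi\|_0+\Lip\psi,\qquad \|\psi\|_2=\|\psi\|_1+\Lip\nabla\psi,
\]
and we denote the dual norms of measures by $\|\cdot\|_{-1}$ and $\|\cdot\|_{-2}$. The first is the flat norm, and it suffices to test it on $C^1$ functions. The second is the norm of the space $Z$ of \cite{S} with $\alpha=1$. For a nonzero measure $\nu\ge0$ we put $\hat\nu=\nu/\pair1\nu$. Let
\[
\T(u)\psi=b\cdot\nabla\psi+c\psi,\qquad \B(u)\psi(x)=\int a(x,y,u)\psi(y)\,d\beta(y),\qquad L=\T+\B .
\]
By (A1), for $j=1,2$,
\begin{equation}\label{opbounds}
\|\B(u)\psi\|_2\le C\pair{|\psi|}{\beta},\qquad \|(L(u)-L(\tilde u))\psi\|_{j-1}\le C|u-\tilde u|\,\|\psi\|_j .
\end{equation}

An \emph{input} is a continuous map $u$ from an interval to $\mathcal Z\times\mathfrak E$. A \emph{solution with input $u$} is a narrowly continuous family of finite nonnegative measures such that
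\begin{equation}\label{weak}
\frac{d}{dr}\pair{\varphi_r}{\mu_r}=\pair{\partial_r\varphi_r+L(u(r))\varphi_r}{\mu_r}
\end{equation}
for all bounded $C^1$ functions $\varphi$ with bounded derivatives. Let $X(t,s,x)$ be the flow of $b(\cdot,u(t))$, and set
\[
T(s,t)\psi(x)=\psi(X(t,s,x))\exp\int_s^t c(X(r,s,x),u(r))\,dr .
\]
The solution with given $\mu_s$ is unique, and $\pair\psi{\mu_t}=\pair{P(s,t)\psi}{\mu_s}$, where
\begin{equation}\label{volterra}
P(s,t)\psi=T(s,t)\psi+\int_s^tT(s,r)\B(u(r))P(r,t)\psi\,dr .
\end{equation}
The following facts are standard \cite{GLM,DGMS} and come from solving \eqref{volterra} by iteration. The operators $P$ are positive, $P(s,r)P(r,t)=P(s,t)$, and
\begin{equation}\label{rough}
\|P(s,t)\psi\|_j\le Ce^{C(t-s)}\|\psi\|_j\quad(j=0,1,2),\qquad P(s,t)1\ge e^{-C(t-s)} .
\end{equation}
If $\psi\in C^1$ and $\|\psi\|_1<\infty$, then $\varphi_r=P(r,t)\psi$ is an allowed test function and solves the dual equation $\partial_r\varphi+L(u)\varphi=0$. So if $\tilde\mu$ is a solution with another input $\tilde u$, then
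\begin{equation}\label{duhamel}
\pair{\varphi_t}{\tilde\mu_t}-\pair{\varphi_s}{\tilde\mu_s}=\int_s^t\pair{(L(\tilde u(r))-L(u(r)))\varphi_r}{\tilde\mu_r}\,dr .
\end{equation}

In \eqref{model}, each $\mu^i$ is a solution with input $(z_i,E(\cdot))$. By \eqref{opbounds} and \eqref{duhamel}, a contraction argument for $E$ gives a unique global solution. We call $\xi_t=(\sum_i\mu^i_t,v_t)$ its \emph{total state}. States $\xi=(\mu,v)$ carry the metric $\dist(\xi,\xi')=\|\mu-\mu'\|_{-1}+|v-v'|$. We write $S^z_t$ for the semiflow of the one-type model with trait $z$, and $\E_z(\xi)=\Pi v+\pair{K(\cdot,z)}{\mu}$ for its environment. The map $\E_z$ is Lipschitz.

A path of states $\xi_r=(\mu_r,v_r)$ is an \emph{approximate solution for the trait $z$ with defect $\eta(r)$} if two conditions hold. First, \eqref{weak} holds for the input $(z,\E_z(\xi_r))$ up to an error of at most $\eta(r)\|\varphi_r\|_1$. Second, $|v_r'-f(\E_z(\xi_r))|\le\eta(r)$. For example, a bounded total state is an approximate solution for $z$ with defect $C\max_i|z_i-z|$.

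\begin{lem}\label{approx}
Let $\xi$ be an approximate solution for $z$ on $[s,s+\ell]$. If its values and the state $\zeta$ lie in a fixed bounded set, then
\[
\dist(\xi_t,S^z_{t-s}\zeta)\le C_\ell\Big(\dist(\xi_s,\zeta)+\int_s^t\eta(r)\,dr\Big),\qquad t\in[s,s+\ell].
\]
\end{lem}
\begin{proof}
Put $\zeta_r=S^z_{r-s}\zeta$, and let $P$ belong to the input $(z,\E_z(\zeta_r))$. Test both paths with $P(r,t)\psi$. By \eqref{opbounds}, \eqref{rough} and the equation for $v$,
\[
\dist(\xi_t,\zeta_t)\le C_\ell\dist(\xi_s,\zeta)+C_\ell\int_s^t\big(\eta(r)+\dist(\xi_r,\zeta_r)\big)\,dr .
\]
Now apply Gronwall's inequality.
\end{proof}

\subsection{The resident attractor}
The next three hypotheses concern only the one-type model with trait $z_0$.
\begin{description}
\item[(A2)] There is a compact set $\A$ of states with $\mu\neq0$ such that $S^{z_0}_t\A=\A$ for all $t\ge0$. For some $r_0>0$, we have $\dist(S_t^{z_0}\xi,\A)\to0$ as $t\to\infty$, uniformly on $\U=\{\xi:\dist(\xi,\A)\le r_0\}$.
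\end{description}
Through every point of $\A$ passes an entire orbit in $\A$. Let $\HH$ be the set of environments $\bar E:\R\to\mathfrak E$ of these orbits. It is invariant under time shifts. The orbits are uniformly Lipschitz in time, so $\HH$ is compact for locally uniform convergence. We assume that there are $\tau_1,\tau_2,a_0>0$ and $\theta<1$ such that, for every input $(z_0,\bar E)$ with $\bar E\in\HH$, every $x\in\Omega$ and every $y\in\operatorname{supp}\beta$:
\begin{description}
\item[(A3)] $\big(T(0,\tau_1)1\big)(x)\cdot\max\{1,|D_xX(\tau_1,0,x)|^2\}\le\theta$,
\item[(A4)] $a(X(\tau_2,0,x),y,z_0,\bar E(\tau_2))\ge a_0$.
\end{description}
Condition (A3) compares survival with the divergence of neighbouring individuals. If the death rate is bounded below by a positive constant, it holds for age structure and for von Bertalanffy growth. It then also holds at any equilibrium on $\R^+$ where $b$ is bounded away from zero, because $\partial_xX=b(X)/b(x)$. Condition (A4) says that every individual is fertile after a bounded time.

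\begin{defn}
An input $u$ on an interval $I$ is \emph{$(\ell,\eta)$-close} if for every $s\in I$ there is $\bar E\in\HH$ with $|u(r)-(z_0,\bar E(r))|\le\eta$ for all $r\in I\cap[s,s+\ell]$.
\end{defn}

The following is a version of the tube theorem of \cite{GGJP}.

\begin{lem}\label{tube}
Given $\varepsilon,\ell,\eta>0$, there are $\rho,t_0>0$ with the following property. If all $|z_i-z_0|\le\rho$ and $\xi_0\in\U$, then $\dist(\xi_t,\A)\le\varepsilon$ for $t\ge t_0$. Moreover, $(z(\cdot),E(\cdot))$ is $(\ell,\eta)$-close on $[t_0,\infty)$ for every continuous $z(\cdot)$ with $|z(\cdot)-z_0|\le\rho$.
\end{lem}
\begin{proof}
We may assume $\varepsilon\le r_0$. Choose $t_0$ such that $S_t^{z_0}\U$ lies within $\varepsilon/2$ of $\A$ for $t\ge t_0$. If $\xi_s\in\U$ and $\rho$ is small, Lemma \ref{approx} gives $\dist(\xi_t,\A)\le\varepsilon$ on $[s+t_0,s+2t_0]$. Induction over $s=0,t_0,2t_0,\dots$ proves the first claim. For $s\ge t_0$, compare $\xi$ with an entire orbit passing at time $s$ through a point of $\A$ nearest to $\xi_s$. On $[s,s+\ell]$ the environments differ by at most $C_\ell(\varepsilon+\rho)$. Decreasing $\varepsilon$, and then $\rho$, gives the second claim.
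\end{proof}

\section{Properties of equation \eqref{volterra} and the linear problem}\label{linear}

In this section the environment is prescribed and (A1)--(A4) hold. Constants $C$ may change from line to line. They never depend on the length of the time interval, the number of types, the traits or the initial measures.

Let $\mu\neq0$ be a solution with input $u$, and let $\varphi>0$ solve the dual equation. The central quantity is the vector
\begin{equation}\label{defG}
G(\tau)=\frac{\pair{\partial_zL(u(\tau))\varphi_\tau}{\mu_\tau}}{\pair{\varphi_\tau}{\mu_\tau}}\in\R^q .
\end{equation}
It does not change when $\mu$ or $\varphi$ is multiplied by a constant.

\begin{thm}\label{lin}
There are $\ell_*,\eta_*,\gamma,H,C>0$ with the following properties. Call an input \emph{admissible} if it is $(\ell_*,\eta_*)$-close. Call a positive solution of the dual equation \emph{regular} if $\|\varphi_r\|_2\le H\inf\varphi_r$ for all $r$. Let $u,\tilde u$ be admissible on $[s,t]$, and let $\mu,\tilde\mu$ be nonzero solutions with these inputs.
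\begin{enumerate}
\item[(i)] The function $\varphi_r=P(r,t)1$ is regular.
\item[(ii)] $\displaystyle\|\hat\mu_t-\hat{\tilde\mu}_t\|_{-1}\le Ce^{-\gamma(t-s)}+C\int_s^te^{-\gamma(t-r)}|u(r)-\tilde u(r)|\,dr$.
\item[(iii)] If $G,\tilde G$ are formed with $\mu,\tilde\mu$ and any regular $\varphi,\tilde\varphi$, then $|G|\le C$ and, for $\tau\in[s,t]$,
\begin{multline*}
|G(\tau)-\tilde G(\tau)|\le C\Big(|u(\tau)-\tilde u(\tau)|+\int_s^te^{-\gamma|\tau-r|}|u(r)-\tilde u(r)|\,dr\\+e^{-\gamma(\tau-s)}+e^{-\gamma(t-\tau)}\Big).
\end{multline*}
\item[(iv)] Let $u=(z,E(\cdot))$ with constant $z$, and let $N_z(t)$ be the mass at time $t$ of the solution starting from a fixed $\mu_s$. Then $\nabla_z\log N_z(t)=\int_s^tG(\tau)\,d\tau$, where $G$ is formed with this solution and $\varphi_\tau=P(\tau,t)1$.
\end{enumerate}
\end{thm}

Thus the derivative with respect to the trait is the time integral of a quantity which depends on the environment with exponentially fading memory. Formulas like (iv) are classical for products of positive matrices \cite{Ru,Tu}, and a parabolic analogue is used in \cite{LLP}.

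\subsection{A Harnack inequality for the dual equation}
We first extend (A3) and (A4) to nearby inputs. The proof is in the Appendix.

\begin{lem}\label{transport}
There are $\ell_0,\eta_0,\delta>0$ such that every $(\ell_0,\eta_0)$-close input satisfies
\begin{align}
\|T(s,t)\psi\|_j&\le Ce^{-\delta(t-s)}\|\psi\|_j&&(j=0,1,2),\label{decay}\\
T(s,t)\B(u(t))\psi&\ge\tfrac12a_0e^{-C(t-s)}\pair\psi\beta&&(\psi\ge0,\ t-s\ge\tau_2).\label{fert}
\end{align}
\end{lem}

\begin{lem}\label{harnack}
Let $u$ be $(\ell_0,\eta_0)$-close on $[s,t]$, and let $c_0>0$. Suppose that some solution $\mu\ne0$ has a mass $N$ satisfying
\[
N(r')\ge c_0e^{-\delta(r'-r)/2}N(r)\qquad\text{for }s\le r\le r'\le t .
\]
Then $\varphi_r=P(r,t)1$ satisfies $\|\varphi_r\|_2\le H\inf\varphi_r$ on $[s,t]$, where $H$ depends only on $c_0$ and the model.
\end{lem}
\begin{proof}
Put $w(r)=\pair{\varphi_r}{\hat\mu_r}=N(t)/N(r)$. Then $\inf\varphi_r\le w(r)\le\|\varphi_r\|_2$, and by assumption
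\begin{equation}\label{wgrowth}
w(r')\le c_0^{-1}e^{\delta(r'-r)/2}w(r),\qquad r\le r'.
\end{equation}
Let $B(\sigma)=\pair{\varphi_\sigma}\beta$ for $\sigma\le t$, and $B(\sigma)=0$ for $\sigma>t$. By \eqref{volterra} and \eqref{fert}, for every integer $R\ge1$ and every $r\in[s,t]$,
\begin{equation}\label{window}
\int_{r+\tau_2}^{r+\tau_2+R}B(\sigma)\,d\sigma\le C_R\inf\varphi_r\le C_Rw(r).
\end{equation}
Suppose that $t-r\ge\tau_2+R$, and put $r'=r+\tau_2$. By \eqref{rough}, \eqref{volterra}, \eqref{decay} and \eqref{opbounds},
\[
\|\varphi_r\|_2\le C\|\varphi_{r'}\|_2\le Ce^{-\delta(t-r')}+C\int_{r'}^te^{-\delta(\sigma-r')}B(\sigma)\,d\sigma .
\]
Since $w(t)=1$, \eqref{wgrowth} bounds the first term by $Ce^{-\delta R/2}w(r)$. The integral over $[r',r'+R]$ is at most $C_R\inf\varphi_r$. For $k\ge R$ with $r'+k<t$, use \eqref{window} with $r+k$ and $1$ in place of $r$ and $R$. It bounds the integral over $[r'+k,r'+k+1]$ by $Ce^{-\delta k}w(r+k)\le Ce^{-\delta k/2}w(r)$. Summing, we obtain
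\[
\|\varphi_r\|_2\le C_R\inf\varphi_r+Ce^{-\delta R/2}\|\varphi_r\|_2,
\]
with $C$ independent of $R$. Fix $R$ so large that the last term can be absorbed. For $t-r<\tau_2+R$ the claim follows from \eqref{rough}.
\end{proof}

\subsection{Loss of memory}
The next proof uses Doeblin's argument for nonconservative evolutions, in the manner of \cite{CV,BCG}.

\begin{lem}\label{gap}
There are $\ell_*\ge\ell_0$, $\eta_*\le\eta_0$, $\gamma\in(0,\delta/3]$ and $H$ such that every $(\ell_*,\eta_*)$-close input on $[s,t]$ satisfies Theorem \ref{lin}(i) and
\begin{equation}\label{growth}
C^{-1}e^{-\gamma(t-s)}\le P(s,t)1\le Ce^{\gamma(t-s)} .
\end{equation}
Moreover, if $\pair\psi{\mu_t}=0$ for some solution $\mu\neq0$ on $[s,t]$, then
\begin{equation}\label{gapest}
\|P(s,t)\psi\|_1\le Ce^{-2\gamma(t-s)}\|\psi\|_1 .
\end{equation}
\end{lem}
\begin{proof}
On $\A$ the mass lies between two positive constants. Apply Lemma \ref{harnack} to an entire orbit in $\A$. We find $H_0\ge1$ such that
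\begin{equation}\label{onA}
H_0^{-1}\le P(s,t)1\le H_0\qquad\text{for all inputs }(z_0,\bar E),\ \bar E\in\HH,\text{ and all }s\le t.
\end{equation}
Let $\ell\ge\ell_0$. By \eqref{duhamel} there is $\eta(\ell)\le\eta_0$ such that every $(\ell,\eta(\ell))$-close input satisfies $(2H_0)^{-1}\le P(s,t)1\le2H_0$ whenever $t-s\le\ell$. By positivity, for all $s\le t$,
\[
(2H_0)^{-1}e^{-\epsilon(t-s)}\le P(s,t)1\le2H_0e^{\epsilon(t-s)},\qquad\epsilon=\ell^{-1}\log(2H_0).
\]
Once $\epsilon\le\delta/2$, every nonzero solution satisfies the hypothesis of Lemma \ref{harnack} with $c_0=(2H_0)^{-1}$. This proves (i), with $H$ independent of $\ell$.

Let $\varphi_r=P(r,t)1$, and define $Q(r,r')\chi=\varphi_r^{-1}P(r,r')(\varphi_{r'}\chi)$. These operators are positive, preserve constants and compose like $P$. Take $r'=r+\tau_2+1\le t$. For $\chi\ge0$, \eqref{volterra} and \eqref{fert} give
\[
P(r,r')\chi\ge C^{-1}\int_{r+\tau_2}^{r'}\pair{P(\sigma,r')\chi}{\beta}\,d\sigma=:\pair\chi{\nu_r}.
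\]
By \eqref{rough}, the mass of $\nu_r$ is bounded below. Also $\varphi_r\le C\sup\varphi_{r'}\le CH\inf\varphi_{r'}$. Hence $Q(r,r')\chi\ge(CH)^{-1}\pair\chi{\nu_r}$, so $Q(r,r')$ contracts the oscillation by a fixed factor. It follows that
\[
\osc Q(s,t)\psi\le Ce^{-3\gamma(t-s)}\|\psi\|_0
\]
for some $\gamma\in(0,\delta/3]$ independent of $\ell$. Now fix $\ell=\ell_*$ so large that $\epsilon\le\gamma$, and put $\eta_*=\eta(\ell_*)$. This gives \eqref{growth}.

We have $P(s,t)\psi=\varphi_sQ(s,t)\psi$. If $\pair\psi{\mu_t}=0$, then $Q(s,t)\psi$ has zero integral against the positive measure $\varphi_s\mu_s$, so it is bounded by its oscillation. Thus $\|P(s,t)\psi\|_0\le Ce^{-2\gamma(t-s)}\|\psi\|_0$, and the same holds with any $r\in[s,t]$ in place of $s$. Insert this in the right-hand side of \eqref{volterra}. By \eqref{opbounds}, \eqref{decay} and $2\gamma<\delta$, we obtain \eqref{gapest}.
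\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Part (i) is contained in Lemma \ref{gap}.

(ii) Let $\psi\in C^1$ with $\|\psi\|_1\le1$, and put $\psi_0=\psi-\pair\psi{\hat\mu_t}$. Let $\tilde N$ be the mass of $\tilde\mu$. Then $\pair\psi{\hat{\tilde\mu}_t-\hat\mu_t}=\pair{\psi_0}{\tilde\mu_t}/\tilde N(t)$. By \eqref{duhamel}, \eqref{opbounds} and \eqref{gapest},
\[
|\pair{\psi_0}{\tilde\mu_t}|\le Ce^{-2\gamma(t-s)}\tilde N(s)+C\int_s^te^{-2\gamma(t-r)}|u-\tilde u|\,\tilde N(r)\,dr .
\]
By \eqref{growth}, $\tilde N(r)\le Ce^{\gamma(t-r)}\tilde N(t)$, and (ii) follows.

(iii) Fix $\tau$ and normalize so that $\pair{\varphi_\tau}\beta=\pair{\tilde\varphi_\tau}\beta=1$. Both functions are then at least $1/H$ and have $\|\cdot\|_2$-norm at most $H$. In particular $|G|\le C$. Regularity and \eqref{growth} give
\begin{equation}\label{phigrowth}
\|\tilde\varphi_r\|_2\le H\inf\tilde\varphi_r\le Ce^{\gamma(r-\tau)},\qquad r\in[\tau,t].
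\end{equation}
Let $\Lambda\chi=\chi-\pair\chi\beta\varphi_\tau$, so that $\Lambda\varphi_\tau=0$ and $\Lambda\tilde\varphi_\tau=\tilde\varphi_\tau-\varphi_\tau$. Given $\chi$ and $r\ge\tau$, put $\kappa=\pair\chi{\mu_r}/\pair{\varphi_r}{\mu_r}$. Then $\|\kappa\varphi_r\|_1\le H\|\chi\|_0$, and \eqref{gapest} applies to $\chi-\kappa\varphi_r$. Since $P(\tau,r)\varphi_r=\varphi_\tau$, we get
\begin{equation}\label{proj}
\|\Lambda P(\tau,r)\chi\|_1\le Ce^{-2\gamma(r-\tau)}\|\chi\|_1 .
\end{equation}
Use \eqref{duhamel} with the roles of the inputs exchanged and a Dirac mass as initial measure. It reads
\[
\tilde\varphi_\tau=P(\tau,t)\tilde\varphi_t+\int_\tau^tP(\tau,r)\big(L(\tilde u(r))-L(u(r))\big)\tilde\varphi_r\,dr .
\]
Apply $\Lambda$ and use \eqref{proj}, \eqref{opbounds} and \eqref{phigrowth}:
\[
\|\tilde\varphi_\tau-\varphi_\tau\|_1\le Ce^{-\gamma(t-\tau)}+C\int_\tau^te^{-\gamma(r-\tau)}|u-\tilde u|\,dr .
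\]
Finally, (A1) gives $\|\partial_zL(u)\varphi_\tau\|_1\le C\|\varphi_\tau\|_2$, and therefore
\[
|G(\tau)-\tilde G(\tau)|\le C\big(|u(\tau)-\tilde u(\tau)|+\|\varphi_\tau-\tilde\varphi_\tau\|_1+\|\hat\mu_\tau-\hat{\tilde\mu}_\tau\|_{-1}\big).
\]
Together with (ii) on $[s,\tau]$, this proves (iii).

(iv) Let $\mu^{z'}$ be the solution for the trait $z'$. By \eqref{duhamel},
\[
N_{z'}(t)-N_z(t)=\int_s^t\pair{(L(z',E)-L(z,E))\varphi_\tau}{\mu^{z'}_\tau}\,d\tau .
\]
As $z'\to z$, \eqref{duhamel} also shows that $\mu^{z'}_\tau\to\mu^z_\tau$ in the flat norm, uniformly in $\tau$. Hence $\nabla_zN_z(t)=\int_s^t\pair{\partial_zL\,\varphi_\tau}{\mu^z_\tau}\,d\tau$. Divide by $N_z(t)$, which equals $\pair{\varphi_\tau}{\mu^z_\tau}$ for every $\tau$.
\end{proof}

\subsection{Invasion fitness and selection gradients}\label{fitness}
Let $u$ be admissible on $\R$. Form $G$ on $[s,t]$ with $\varphi_r=P(r,t)1$ and any $\mu_s\neq0$. By Theorem \ref{lin}(iii), $G(\tau)$ converges as $s\to-\infty$ and $t\to\infty$ to a limit $\Gamma(u,\tau)$, which does not depend on the choice of $\mu_s$. This limit commutes with time shifts. The estimate (iii) remains true when $\tilde G$, or both $G$ and $\tilde G$, are replaced by such limits.

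Suppose that $(z,E)$ is admissible on $\R$ for all $z$ in a ball. For $z,z'$ in that ball and $z_\vartheta=z+\vartheta(z'-z)$, parts (iii) and (iv) give, for solutions with a common initial measure at time $0$,
\begin{equation}\label{logN}
\log\frac{N_{z'}(t)}{N_z(t)}=(z'-z)\cdot\int_0^1\!\!\int_0^t\Gamma((z_\vartheta,E),\tau)\,d\tau\,d\vartheta+O(|z'-z|).
\end{equation}
Take $E=\bar E\in\HH$ and $z=z_0$. Then $\log N_{z_0}$ is bounded, by \eqref{onA}. Let $m$ be an ergodic shift-invariant probability measure on $\HH$. By Birkhoff's theorem, the \emph{invasion fitness}
\[
\lambda_m(z')=\lim_{t\to\infty}t^{-1}\log N_{z'}(t)
\]
exists for $m$-almost every $\bar E$. Since $\Gamma$ is Lipschitz in the trait,
\begin{equation}\label{gradient}
\lambda_m(z')=(z'-z_0)\cdot g_m+O(|z'-z_0|^2),\qquad g_m=\int_\HH\Gamma((z_0,\bar E),0)\,dm(\bar E),
\end{equation}
uniformly in $m$. The integrand is continuous on $\HH$, by (iii).

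\begin{defn}
The \emph{set of selection gradients} is the compact convex set
\[
\D=\{g_m: m\text{ is a shift-invariant probability measure on }\HH\}\subset\R^q .
\]
\end{defn}

The set $\D$ is a single vector if $\A$ is an equilibrium, a cycle or a quasiperiodic torus. In all cases
\begin{equation}\label{ergodic}
\lim_{\ell\to\infty}\ \sup_{\bar E\in\HH}\ \dist\Big(\frac1\ell\int_0^\ell\Gamma((z_0,\bar E),\tau)\,d\tau,\ \D\Big)=0,
\end{equation}
because every weak limit of empirical measures of longer and longer orbit segments in $\HH$ is invariant. Invariant measures enter the theory of permanence in the same way \cite{Sc}.

\section{Nonlinear problem}\label{nonlinear}

We return to \eqref{model}, with all $\mu_0^i\neq0$. Put
\[
N_i=\pair1{\mu^i},\qquad p_i=\frac{N_i}{\sum_jN_j},\qquad\Delta_{ij}(s,t)=\log\frac{N_i(t)}{N_j(t)}-\log\frac{N_i(s)}{N_j(s)} .
\]

\begin{thm}\label{first}
Assume (A1)--(A4). For every $\varepsilon>0$ there are $\rho,t_0,C>0$ such that the following holds for any number of types with $|z_i-z_0|\le\rho$ and any solution with $\xi_0\in\U$. We have $\dist(\xi_t,\A)\le\varepsilon$ for $t\ge t_0$. For all $i,j$ and $0\le s\le t$ there is $g\in\D$ such that
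\[
\big|\Delta_{ij}(s,t)-(t-s)\,g\cdot(z_i-z_j)\big|\le|z_i-z_j|\big(\varepsilon(t-s)+C\big)+Ce^{-\gamma s}.
\]
\end{thm}

\begin{cor}[Invasion implies substitution]\label{iis}
Assume (A1)--(A4), and let $\kappa,\varepsilon>0$. There are $\rho,C>0$ with the following property. Let $z_1\ne z_2$ lie within $\rho$ of $z_0$ and satisfy
\begin{equation}\label{favourable}
g\cdot(z_2-z_1)\ge\kappa|z_2-z_1|\qquad\text{for all }g\in\D .
\end{equation}
Then every two-type solution with $\xi_0\in\U$ satisfies
\begin{equation}\label{ratio}
\frac{N_1(t)}{N_2(t)}\le C\,\frac{N_1(0)}{N_2(0)}\,e^{-\kappa|z_2-z_1|t/2}.
\end{equation}
Type $1$ dies out, and $(\mu^2_t,v_t)$ converges to a compact invariant set of $S^{z_2}$ which lies within $\varepsilon$ of $\A$.
\end{cor}

\begin{rem}
Take $z_1=z_0$. By \eqref{gradient}, condition \eqref{favourable} says that the mutant can invade, to first order, in every ergodic regime of the resident. All these regimes have to be taken into account. If $\lambda_m(z_2)<0$ for one ergodic $m$, let $N_2(0)\to0$ along an orbit typical for $m$. The mutant frequency then decreases exponentially for an arbitrarily long time, and \eqref{ratio} fails.
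\end{rem}

Where the selection gradient vanishes, the outcome depends on terms of second order. To find them we assume more about the one-type model.
\begin{description}
\item[(A5)] There are $C,\gamma_1>0$ such that, for every $z$ near $z_0$, the semiflow $S^z$ has an orbit $\A_z\subset\U$ which is an equilibrium or a cycle of period at most $C$. Moreover $\A_{z_0}=\A$, and
\[
\dist(S^z_t\xi,\A_z)\le Ce^{-\gamma_1t}\dist(\xi,\A_z)\qquad\text{for }\xi\in\U,\ t\ge0 .
\]
\end{description}
Passing to a multiple, we fix a period $\Theta_z\ge1$ of $\A_z$, bounded uniformly in $z$. For an equilibrium we take $\Theta_z=1$. Let $\bar E$ be the environment of a solution on $\A_z$. By Lemma \ref{tube} and periodicity, $(z',\bar E)$ is admissible on $\R$ when $z$ and $z'$ are near $z_0$. By \eqref{logN}, the invasion fitness $\lambda(z',z)=\lim t^{-1}\log N_{z'}(t)$ in this environment exists, and
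\begin{equation}\label{lambda}
\lambda(z,z)=0,\qquad\nabla_1\lambda(z',z)=\frac1{\Theta_z}\int_\tau^{\tau+\Theta_z}\Gamma((z',\bar E),r)\,dr\quad\text{for every }\tau .
\end{equation}
Here $\nabla_1$ is the gradient in the first argument. Put
\[
h=\max_{i,j}|z_i-z_j|,\qquad\bar z(t)=\sum_ip_i(t)z_i .
\]

\begin{thm}\label{second}
Assume (A1)--(A5). There are $\rho,C>0$ such that the following holds for any number of types with $|z_i-z_0|\le\rho$ and any solution with $\xi_0\in\U$. For all $i,j$ and $0\le s\le t$,
\[
\Big|\Delta_{ij}(s,t)-\int_s^t\big[\lambda(z_i,\bar z(r))-\lambda(z_j,\bar z(r))\big]dr\Big|\le C|z_i-z_j|\big(1+h^2(t-s)\big)+Ce^{-\gamma s}.
\]
\end{thm}

\begin{cor}\label{class}
Assume (A1)--(A5) and, as is usual in adaptive dynamics, that $\lambda$ is $C^2$ near $(z_0,z_0)$. Consider solutions with $\xi_0\in\U$.
\begin{enumerate}
\item[(a)] Given $\kappa,\varepsilon>0$, there are $\rho,s_0>0$ with the following property. Let $n=2$, let $z_1\neq z_2$ lie within $\rho$ of $z_0$, and suppose that $\lambda_{21}=\lambda(z_2,z_1)$ and $\lambda_{12}=\lambda(z_1,z_2)$ have absolute value at least $\kappa h^2$. When their signs agree, put $p_*=\lambda_{21}/(\lambda_{21}+\lambda_{12})$.
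\begin{itemize}
\item If $\lambda_{21}>0>\lambda_{12}$, type $1$ dies out.
\item If both are positive, both types persist and $\limsup_{t\to\infty}|p_2(t)-p_*|\le\varepsilon$.
\item If both are negative, type $1$ dies out if $p_2(s)\ge p_*+\varepsilon$ for some $s\ge s_0$, and type $2$ dies out if $p_2(s)\le p_*-\varepsilon$ for some $s\ge s_0$.
\end{itemize}
\item[(b)] Suppose that $z_0$ is singular, that is, $\nabla_1\lambda(z_0,z_0)=0$. Let $C_0$ and $C_1$ be the derivatives of $\nabla_1\lambda$ at $(z_0,z_0)$ in the first and second argument. Let $z_i=z_0+\sigma\zeta_i$ with fixed $\zeta_1,\dots,\zeta_n$, and let $s_\sigma\to\infty$ as $\sigma\to0$. Then $p(s_\sigma+t/\sigma^2)-w(t)\to0$ uniformly for bounded $t\ge0$, where $w(0)=p(s_\sigma)$ and $w$ solves the Lotka--Volterra system in replicator form
\[
w_i'=w_i\Big(F_i(w)-\sum_jw_jF_j(w)\Big),\qquad F_i(w)=\tfrac12\zeta_i\cdot C_0\zeta_i+\zeta_i\cdot C_1\sum_jw_j\zeta_j .
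\]
\item[(c)] Let $q=1$ and $\partial_1^2\lambda(z_0,z_0)>0$. There is $\rho>0$ such that, among any number of types with distinct traits within $\rho$ of $z_0$, all but the two extreme ones die out.
\end{enumerate}
\end{cor}

\begin{ex}
Let $\Omega=[0,1]$ and $\beta=\delta_0$. Take a functional response $\phi(v)\in(0,1)$ for $v>0$, smooth positive functions $\alpha(z)$ and $k(z)$, and
\[
b=\phi(v)-x,\quad c=-k(z),\quad a=\phi(v)(\alpha(z)+x),\quad v'=R(v)-\phi(v)\sum_i\pair{\alpha(z_i)+x}{\mu^i}.
\]
For one type, $(\pair1\mu,\pair x\mu,v)$ solves a closed system of three ordinary differential equations. By \eqref{decay}, the measure is recovered from the past of this solution up to an exponentially small error. So an attractor of that system on which the mass and $v$ are positive gives (A2)--(A4), and a hyperbolic stable equilibrium or cycle gives (A5). Since (A2)--(A4) involve only $z_0$, Theorem \ref{first} still applies after adding to the rates any terms which vanish at $z_0$ and respect (A1). In general no closed system of ordinary differential equations is then available.
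\end{ex}

The idea of the proofs is that all types solve linear equations in the same environment. We do not know this environment, but Lemma \ref{tube} makes it admissible. Theorem \ref{lin} then expresses $\Delta_{ij}$ as an integral of $G$. For Theorem \ref{first} it is enough to locate the environment up to $o(1)$. For Theorem \ref{second} we locate it up to $O(h^2)$.

\subsection{Proof of Theorem \ref{first} and Corollary \ref{iis}}
Apply Lemma \ref{tube} with some $\ell\ge\ell_*$ and $\eta\le\eta_*$. The logarithmic derivatives of the $N_i$ are bounded, so the interval $[0,t_0]$ contributes at most a constant to the errors in both theorems. For $s\le t_0$ this is covered by the term $Ce^{-\gamma s}$. We therefore move the origin of time to $t_0$. All inputs $(z(\cdot),E)$ with $|z(\cdot)-z_0|\le\rho$ are now admissible on $[0,\infty)$, and the total mass is bounded. Theorem \ref{lin}(ii) gives
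\begin{equation}\label{shapes}
\|\hat\mu^i_t-\hat\mu^j_t\|_{-1}\le C\big(|z_i-z_j|+e^{-\gamma t}\big).
\end{equation}

Let $P_z$ belong to the input $(z,E)$. Then
\[
\Delta_{ij}(s,t)=\log\pair{P_{z_i}(s,t)1}{\hat\mu^i_s}-\log\pair{P_{z_j}(s,t)1}{\hat\mu^j_s}.
\]
By Theorem \ref{lin}(i), replacing $\hat\mu_s^i$ with $\hat\mu_s^j$ changes the first term by at most $H\|\hat\mu^i_s-\hat\mu^j_s\|_{-1}$. Now use Theorem \ref{lin}(iv) along the segment $z_\vartheta=z_j+\vartheta(z_i-z_j)$:
\begin{equation}\label{law}
\Delta_{ij}(s,t)=(z_i-z_j)\cdot\int_0^1\!\!\int_s^tG_\vartheta(\tau)\,d\tau\,d\vartheta+O\big(|z_i-z_j|+e^{-\gamma s}\big).
\end{equation}
Here $G_\vartheta$ is formed on $[s,t]$ with the input $(z_\vartheta,E)$, the initial measure $\hat\mu^j_s$ and $\varphi_\tau=P_{z_\vartheta}(\tau,t)1$.

\begin{proof}[Proof of Theorem \ref{first}]
Divide $[s,t]$ into blocks of length $\ell$ and one shorter block. On each full block $J$, the input $(z_\vartheta,E)$ is within $\eta$ of some $(z_0,\bar E)$ with $\bar E\in\HH$. Theorem \ref{lin}(iii), applied on $J$, gives
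\[
\int_J\big|G_\vartheta(\tau)-\Gamma((z_0,\bar E),\tau)\big|\,d\tau\le C(1+\eta\ell),
\]
with $C$ independent of $\ell$ and $\eta$. By \eqref{ergodic} we can choose $\ell$ large, and then $\eta$ small, so that the mean of $G_\vartheta$ over every full block is within $\varepsilon$ of $\D$. Since $\D$ is convex and $G_\vartheta$ is bounded, the double integral in \eqref{law} is within $\varepsilon(t-s)+C\ell$ of $(t-s)\D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iis}]
Theorem \ref{first} with $\min\{\varepsilon,\kappa/2\}$ in place of $\varepsilon$ and $s=0$ gives \eqref{ratio}. As $N_2$ is bounded, $N_1\to0$ exponentially.

Fix $R>0$. By \eqref{decay}, for large $t$ the individuals already present at time $t-R$ contribute mass at most $Ce^{-\delta R}$ to $\mu_t^2$. The others were born at a rate bounded by $C\beta$ and have moved a distance of at most $CR$. Hence $(\mu_t^2)$ is tight, and the path $(\mu^2_t,v_t)$ is relatively compact. This path is an approximate solution for $z_2$ with defect $CN_1(t)\to0$. By Lemma \ref{approx}, its $\omega$-limit set is invariant under $S^{z_2}$. It lies within $\varepsilon$ of $\A$ by Theorem \ref{first}.
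\end{proof}

\subsection{Reduction to the mean trait}
We keep the shifted origin of time and put $\omega_t=h^2+e^{-\gamma t}$. We want to regard the whole population as a single type with trait $\bar z$, up to an error $O(h^2)$. The flat norm is too strong for this: $\frac12(\delta_{x+h}+\delta_{x-h})-\delta_x$ has flat norm of order $h$. Its norm $\|\cdot\|_{-2}$, however, is of order $h^2$. So we work in the space $Z$ of \cite{S}, and return to the flat norm through an auxiliary population. Assumption (A5) is not used in the next lemma.

\begin{lem}\label{mean}
We have $|\bar z'(t)|\le C\omega_t$. There is a path of states $\tilde\xi_t=(\tilde\mu_t,v_t)$ such that
\[
\dist(\tilde\xi_t,\xi_t)\le Ch,\qquad\|E(t)-\E_{\bar z(t)}(\tilde\xi_t)\|\le C\omega_t .
\]
For every $z\in\mathcal Z$, this path is an approximate solution for $z$ with defect $C(\omega_t+|\bar z(t)-z|)$.
\end{lem}
\begin{proof}
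The growth rates $r_i=N_i'/N_i=\pair{L(z_i,E)1}{\hat\mu^i}$ differ from each other by at most $C(h+e^{-\gamma t})$, by \eqref{shapes}. Since $\sum_ip_i(z_i-\bar z)=0$, we have $\bar z'=\sum_ip_i(z_i-\bar z)(r_i-r_1)=O(\omega_t)$.

Let $\Psi(x,z)$ be a function such that $\partial_z\Psi$ is bounded and Lipschitz in $(x,z)$, with constant $M$. Taylor's formula, the same cancellation and \eqref{shapes} give
\begin{equation}\label{cancel}
\begin{split}
\sum_i\pair{\Psi(\cdot,z_i)-\Psi(\cdot,\bar z)}{\mu^i_t}
&=\sum_iN_i(z_i-\bar z)\cdot\pair{\partial_z\Psi(\cdot,\bar z)}{\hat\mu^i_t-\hat\mu^1_t}+O(Mh^2)\\
&=O(M\omega_t).
\end{split}
\end{equation}

Let $\mu=\sum_i\mu^i$, and let $\bar T$ be the operator $T$ for the input $(\bar z(\cdot),E(\cdot))$. Define the nonnegative measure $\tilde\mu_t$ by
\[
\pair\psi{\tilde\mu_t}=\pair{\bar T(0,t)\psi}{\mu_0}+\int_0^t\sum_i\pair{\B(z_i,E(r))\bar T(r,t)\psi}{\mu_r^i}\,dr .
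\]
This population receives the true newborns, but they grow and die according to the mean trait. It satisfies
\begin{equation}\label{aux}
\frac d{dt}\pair{\varphi_t}{\tilde\mu_t}=\pair{\partial_t\varphi_t+\T(\bar z,E)\varphi_t}{\tilde\mu_t}+\sum_i\pair{\B(z_i,E)\varphi_t}{\mu^i_t}.
\end{equation}
Testing the equations for the $\mu^i$ with $\bar T(r,t)\psi$ gives
\[
\pair\psi{\mu_t-\tilde\mu_t}=\int_0^t\sum_i\pair{\big(\T(z_i,E)-\T(\bar z,E)\big)\bar T(r,t)\psi}{\mu^i_r}\,dr .
\]
By \eqref{decay}, the integrand is at most $Che^{-\delta(t-r)}\|\psi\|_1$. By \eqref{decay} and \eqref{cancel}, it is also at most $C\omega_re^{-\delta(t-r)}\|\psi\|_2$. Since $\gamma<\delta$,
\begin{equation}\label{twonorms}
\|\mu_t-\tilde\mu_t\|_{-1}\le Ch,\qquad\|\mu_t-\tilde\mu_t\|_{-2}\le C\omega_t .
\end{equation}
Apply \eqref{cancel} and the second bound in \eqref{twonorms} to $K$, composed with functionals of norm one. This gives the estimate for $E$. Applied to $\Psi(x,z)=\B(z,E)\varphi(x)$, they give
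\[
\sum_i\pair{\B(z_i,E)\varphi}{\mu^i_t}=\pair{\B(\bar z,E)\varphi}{\tilde\mu_t}+O(\omega_t\|\varphi\|_0).
\]
Insert this in \eqref{aux}. Then replace $(\bar z,E)$ by $(z,\E_z(\tilde\xi_t))$ in \eqref{aux} and in $v'=f(E)$. By \eqref{opbounds}, this produces the stated defect.
\end{proof}

\subsection{Averaging near a stable cycle and proof of Theorem \ref{second}}
An approximate solution stays near a stable cycle, but its phase may drift. The drift is only polynomial in time, so it is harmless against the exponential weight in Theorem \ref{lin}(iii).

\begin{lem}\label{phase}
Assume (A5). There is $\gamma_2>0$ such that the following holds for $z$ near $z_0$, $\tau\in\R$, $R\in[0,\infty]$ and $\omega>0$. Let $\xi$ be an approximate solution for $z$ at all times $r\ge\tau-R$, with values in $\U$ and defect $\omega(1+|r-\tau|)$. Then there is an entire solution $\pi$ on $\A_z$ such that
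\[
\dist(\xi_r,\pi_r)\le C(\omega+e^{-\gamma_2R})(1+|r-\tau|)^2\qquad\text{for }r\ge\tau-R/2 .
\]
\end{lem}
\begin{proof}
Choose a multiple $\ell$ of $\Theta_z$, bounded uniformly in $z$, for which the factor $Ce^{-\gamma_1\ell}$ in (A5) is at most $\frac12$. If $R\le2\ell$, the claim holds because $\U$ is bounded. Otherwise let $d_r=\dist(\xi_r,\A_z)$. By (A5) and Lemma \ref{approx},
\[
d_{r+\ell}\le\tfrac12d_r+C\omega(1+|r-\tau|).
\]
Iterate this as far back as the time interval allows. With $\omega'=\omega+e^{-\gamma_2R}$ and a suitable $\gamma_2$, we obtain $d_r\le C\omega'(1+|r-\tau|)$ for $r\ge\tau-R/2-\ell$.

For the integers $k$ with $\tau+k\ell$ in this range, let $\pi^k\in\A_z$ be nearest to $\xi_{\tau+k\ell}$. Since $S^z_\ell\pi^k=\pi^k$, Lemma \ref{approx} gives $\dist(\pi^{k+1},\pi^k)\le C\omega'(1+|k|)$. Hence $\dist(\xi_{\tau+k\ell},\pi^0)\le C\omega'(1+|k|)^2$. Let $\pi$ be the periodic solution with $\pi_\tau=\pi^0$, and apply Lemma \ref{approx} on each interval $[\tau+k\ell,\tau+(k+1)\ell]$.
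\end{proof}

\begin{lem}\label{lipschitz}
Near $(z_0,z_0)$, the function $\nabla_1\lambda$ is Lipschitz in its second argument.
\end{lem}
\begin{proof}
An entire solution on $\A_{z''}$, with environment $E''$, is an approximate solution for $z$ with defect $C|z-z''|$. Apply Lemma \ref{phase} with $R=\infty$ and any $\tau$. We find an environment $\bar E$ of a solution on $\A_z$ with $\|E''(r)-\bar E(r)\|\le C|z-z''|(1+|r-\tau|)^2$. By Theorem \ref{lin}(iii) and \eqref{lambda}, the mean of $\Gamma((z',E''),\cdot)$ over $[\tau,\tau+\Theta_z]$ is within $C|z-z''|$ of $\nabla_1\lambda(z',z)$. Average over $\tau=0,\Theta_z,2\Theta_z,\dots$. The limit of these averages is $\nabla_1\lambda(z',z'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Use Lemma \ref{tube} with $\varepsilon=r_0/2$ and shift the origin of time as before. If $\rho$ is small, the path $\tilde\xi$ of Lemma \ref{mean} stays in $\U$.

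Fix $\tau\in[s,t]$ and put $z=\bar z(\tau)$. By Lemma \ref{mean}, for $r\ge\tau/2$,
\[
\omega_r+|\bar z(r)-z|\le C(h^2+e^{-\gamma\tau/2})(1+|r-\tau|).
\]
So Lemma \ref{phase} applies to $\tilde\xi$ with $R=\tau/2$. Together with the estimate for $E$ in Lemma \ref{mean}, it gives an environment $\bar E$ of a solution on $\A_z$ such that
\[
\|E(r)-\bar E(r)\|\le C(h^2+e^{-\gamma_3\tau})(1+|r-\tau|)^2\qquad\text{for }r\ge3\tau/4 .
\]
Here $\gamma_3\in(0,\gamma/4]$ is a fixed constant. Apply Theorem \ref{lin}(iii) on $[\max\{s,3\tau/4\},t]$. For $r\in[\tau,\tau+\Theta_z]$ with $r\le t$, we get
\[
|G_\vartheta(r)-\Gamma((z_\vartheta,\bar E),r)|\le e(r):=C\big(h^2+e^{-\gamma_3r}+e^{-\gamma(r-s)}+e^{-\gamma(t-r)}\big).
\]
Suppose that $\tau+\Theta_z\le t$, and integrate over this period using \eqref{lambda}. By Lemma \ref{lipschitz} and the bound on $\bar z'$, we may then replace $z$ by $\bar z(r)$. After enlarging the constant in $e$, we obtain
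\[
\Big|\int_\tau^{\tau+\Theta_z}\big[G_\vartheta(r)-\nabla_1\lambda(z_\vartheta,\bar z(r))\big]dr\Big|\le\int_\tau^{\tau+\Theta_z}e(r)\,dr .
\]
Start at $\tau=s$ and cover $[s,t]$ by consecutive intervals of this form. What is left over has bounded length, and both integrands are bounded. Therefore
\[
\Big|\int_s^t\big[G_\vartheta(r)-\nabla_1\lambda(z_\vartheta,\bar z(r))\big]dr\Big|\le C\big(1+h^2(t-s)\big).
\]
Insert this in \eqref{law} and integrate in $\vartheta$.
\end{proof}

\subsection{Proof of Corollary \ref{class}}
(a) Write $p=p_2$ and $Y=\log(N_2/N_1)$, so that $0<dp/dY\le\frac14$. Let
\[
F(p)=\lambda(z_2,\bar z)-\lambda(z_1,\bar z),\qquad\bar z=z_1+p(z_2-z_1).
\]
Then $F(0)=\lambda_{21}$ and $F(1)=-\lambda_{12}$. Since $\lambda$ is $C^2$, we have $F'=O(h^2)$, and the oscillation of $F'$ on $[0,1]$ is $o(1)h^2$ as $\rho\to0$. So $F$ differs by $o(1)h^2$ from
\[
\bar F(p)=(1-p)\lambda_{21}-p\lambda_{12}.
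\]
When the signs agree, $2\kappa h^2\le|\lambda_{21}+\lambda_{12}|\le Ch^2$, so $p_*$ is at distance at least $\kappa/C$ from $0$ and $1$. We may assume $\varepsilon<\min\{1,\kappa/C\}$. By Theorem \ref{second}, for small $\rho$, large $s_0$ and $t\ge s\ge s_0$,
\begin{equation}\label{scalar}
\Big|Y(t)-Y(s)-\int_s^t\bar F(p(r))\,dr\Big|\le\tfrac12\kappa\varepsilon h^2(t-s)+\varepsilon .
\end{equation}

If $\lambda_{21}>0>\lambda_{12}$, then $\bar F\ge\kappa h^2$. Hence $Y\to\infty$, and $N_1\to0$ because $N_2$ is bounded.

If both are positive, then $\bar F(p)\le-\kappa\varepsilon h^2$ for $p\ge p_*+\varepsilon/2$. By \eqref{scalar}, $p$ cannot stay above $p_*+\varepsilon/2$ forever. During any later excursion above this level, $Y$ increases by at most $\varepsilon$, so $p\le p_*+3\varepsilon/4$. The lower bound is symmetric. The total mass is eventually bounded below, so both types persist.

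If both are negative, then $\bar F(p)\ge\kappa\varepsilon h^2$ for $p\ge p_*+\varepsilon/2$. Suppose $p(s)\ge p_*+\varepsilon$. As long as $p\ge p_*+\varepsilon/2$, \eqref{scalar} gives $Y(t)\ge Y(s)-\varepsilon$, hence $p(t)\ge p_*+3\varepsilon/4$. So the level $p_*+\varepsilon/2$ is never reached, and \eqref{scalar} gives $Y\to\infty$. The other case is symmetric.

(b) Taylor's formula gives $\lambda(z_i,\bar z)-\lambda(z_n,\bar z)=\sigma^2(F_i(p)-F_n(p))+o(\sigma^2)$, uniformly in $p$. By Theorem \ref{second}, the functions $Y_i(t)=\log(p_i/p_n)(s_\sigma+t/\sigma^2)$ satisfy the integrated form of $Y_i'=F_i(p)-F_n(p)$, up to an error $o(1)$ on bounded intervals. The functions $\log(w_i/w_n)$ satisfy it exactly. The frequencies are globally Lipschitz functions of $(Y_1,\dots,Y_{n-1})$, so Gronwall's inequality gives the claim.

(c) Order the traits so that $z_1<z_j<z_n$ and $h=z_n-z_1$. Put $\vartheta=(z_n-z_j)/h$ and $D=(z_j-z_1)(z_n-z_j)$. By uniform convexity,
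\[
\vartheta\lambda(z_1,\bar z)+(1-\vartheta)\lambda(z_n,\bar z)-\lambda(z_j,\bar z)\ge C^{-1}D .
\]
Also $\vartheta(z_j-z_1)+(1-\vartheta)(z_n-z_j)=2D/h$. Hence Theorem \ref{second} gives
\[
\vartheta\Delta_{1j}(0,t)+(1-\vartheta)\Delta_{nj}(0,t)\ge(C^{-1}-Ch)Dt-C .
\]
For small $\rho$ the right-hand side tends to infinity. Since $N_1$ and $N_n$ are bounded, $N_j\to0$. \qed

\section{Summary, discussion and future perspectives}\label{discussion}

We have shown that the derivative with respect to a perturbation of the vital rates decides competition between similar structured populations for all time. Its long-time averages are the selection gradients. When they all favour the same type, that type takes over, whatever the dynamics on the resident attractor. Near a stable equilibrium or cycle, the invasion fitness of the one-type model also determines the second-order dynamics. Parts (a) and (c) of Corollary \ref{class} are the two ecological facts behind evolutionary branching \cite{GKMM}: mutually invasible types coexist, and under disruptive selection intermediate types are lost.

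The nonlinear semiflow is never differentiated in the proofs. Only the linear equation is differentiated, in the true environment of the competing types. Because we estimate logarithms of population sizes, the bounds remain valid when a type is arbitrarily rare. The weak norm of \cite{S} is needed at one point, in \eqref{twonorms}, where it detects the cancellation of first-order terms around the mean trait.

Several questions remain. In the case of coexistence we locate the frequency up to $\varepsilon$, but we do not prove convergence to a unique two-type equilibrium or cycle. The stability (A5) is a hypothesis on the one-type model, and we do not derive it from a characteristic equation. Condition (A4) excludes post-reproductive individuals. Finally, if a chaotic attractor carries selection gradients of both signs, Theorem \ref{first} only bounds the rate of change of the frequencies. The fate of typical solutions should then depend on the statistical properties of the attractor.

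\appendix
\section{Proof of Lemma \ref{transport}}
Take $\ell_0=\max\{\tau_1,\tau_2\}$ and write $\Sigma=T(s,t)1$. Consider time intervals of length at most $\ell_0$. By (A1) and Gronwall's inequality, $D_xX$, $\Sigma$ and $\nabla\Sigma$ are bounded and Lipschitz in $x$, uniformly over all inputs. If the input changes by at most $\eta$, then $X$, $D_xX$ and $\Sigma$ change by at most $C\eta$, uniformly in $x$. Since $\HH$ is shift invariant, there is $\eta_0>0$ such that (A3) and (A4) hold for every $(\ell_0,\eta_0)$-close input and every starting time, with $\theta'=(1+\theta)/2$ and $a_0/2$ in place of $\theta$ and $a_0$.

If $t-s\ge\tau_2$, apply this form of (A4) with starting time $t-\tau_2$ and starting point $X(t-\tau_2,s,x)$. Together with $\Sigma\ge e^{-C(t-s)}$, it gives \eqref{fert}.

For \eqref{decay}, put $[\psi]_0=\|\psi\|_0$, $[\psi]_1=\Lip\psi$ and $[\psi]_2=\Lip\nabla\psi$. Let $T=T(s,s+\tau_1)$. Then
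\[
T\psi=\Sigma\,\psi(X),\qquad\nabla T\psi=\Sigma\,(D_xX)^{\top}\nabla\psi(X)+\psi(X)\nabla\Sigma .
\]
On the convex set $\Omega$, a Lipschitz constant is the supremum of the local ones. The local Lipschitz constant of $T\psi$ at $x$ is at most $\Sigma|D_xX|[\psi]_1+C[\psi]_0$. That of $\nabla T\psi$ is at most $\Sigma|D_xX|^2[\psi]_2+C\|\psi\|_1$. Hence
\[
[T\psi]_j\le\theta'[\psi]_j+C\sum_{k<j}[\psi]_k,\qquad j=0,1,2 .
\]
For small $\epsilon>0$, the operator $T$ is therefore a strict contraction, uniformly over the inputs, in the norm $\sum_{k\le j}\epsilon^k[\psi]_k$. This norm is equivalent to $\|\cdot\|_j$. Dividing $[s,t]$ into intervals of length $\tau_1$ and one shorter interval proves \eqref{decay}. \qed

\end{document}
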